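# Restricted Boltzmann Machines for the Kitaev Honeycomb model at arbitrary lattice size: guaranteed accuracy and an obstruction to exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine size-dependent bounds on the restricted Boltzmann machines (RBMs) needed for the Kitaev honeycomb model on a torus with $N$ spins. In the Abelian phase with $J_x+J_y<0.79\,J_z$, we construct an RBM with $\exp[O(\ln^2(N/\varepsilon))]$ hidden units that has fidelity $1-\varepsilon$ with the vortex-free groundstate and reproduces all fluxes exactly. For $J_x+J_y<J_z/2$ the same holds for the quasi-particle vacuum of any vortex sector in which that vacuum is physical. At the isotropic point, any fixed relative energy error is reached with exact fluxes and $O(N)$ hidden units. An exact representation of the isotropic state, however, needs $\exp[\Omega(\sqrt N)]$ hidden units, whatever the complex weights. All results are proved analytically and without complexity assumptions.

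## I. Introduction

The honeycomb model of Kitaev [1] is an exactly solvable spin liquid whose excitations are fermions and $\mathbb Z_2$ vortices. We place it on a torus of $n=L^2$ unit cells $r\in\mathbb Z_L^2$, with $L\ge3$ and $N=2n$ spins. Each cell is a $z$-link with a black site $r\bullet$ and a white site $r\circ$. An $x$-link joins $r\bullet$ to $(r+e_1)\circ$, and a $y$-link joins $r\bullet$ to $(r+e_2)\circ$. The Hamiltonian is

$$H=-\sum_{\alpha=x,y,z}J_\alpha\sum_{\alpha\text{-links }jk}\sigma^\alpha_j\sigma^\alpha_k ,\qquad J_\alpha>0. \tag{1}$$

The region $J_x+J_y<J_z$ is a gapped Abelian phase, and the isotropic point $J_x=J_y=J_z=1$ is gapless.

Noormandipour, Sun and Haghighat [2] applied the RBM ansatz of Carleo and Troyer [3] to this model. At the isotropic point of the $3\times3$ lattice they reached an energy error of $0.09\%$ and an overlap of $99.89\%$. They created vortices by changing network parameters, obtaining states above the bottom of the vortex sector, and they left accurate results on large lattices open. More recently, Viteritti, Sinibaldi and Rende [4] reached a relative error of order $10^{-6}$ on 128 spins with a neural Pfaffian. Their RBM stayed at an error of order $10^{-1}$, with mean flux near zero. The eigenstates are known in BCS form [5,6] and as tensor networks [7,8], but neither form is an RBM.

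On the theoretical side, stabilizer states have exact RBMs [9–11]. This covers the model only in the limit $J_x,J_y\to0$. Yang *et al.* [12] obtained quasi-polynomial neural networks for the *moduli* of amplitudes, *assuming* that conditional correlations decay. Paul *et al.* [13] related RBM size to the Walsh expansion of the log-amplitude. The known hardness theorem for complex RBMs and local Hamiltonians [14] concerns a specially designed state and assumes that the polynomial hierarchy does not collapse. The unconditional bounds of Ref. [15] require real weights of bounded size.

In this work we replace finite-size evidence by statements valid at every size. The main result, Theorem 1, is a fidelity guarantee for groundstates and vortex states in a large part of the Abelian phase. It rests on two new steps: a proof that measurements leave only short-range entanglement in these states, and a local construction of their signs. At the isotropic point we give an elementary energy guarantee (Theorem 2) and prove that no polynomial-size RBM is exact (Theorem 3). We know of no earlier bounds of the type of Theorems 1 and 3 for this model.

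Section II recalls the solution of the model. Section III develops the RBM constructions, Section IV contains the three theorems, and Section V concludes. Two appendices prove the main estimate.

## II. Solution of the Model

Following Ref. [1], write $\sigma_j^\alpha=ib_j^\alpha c_j$ and impose $D_j=b_j^xb_j^yb_j^zc_j=1$ with the projector $P=\prod_j(1+D_j)/2$. On a link from a black site $j$ to a white site $k$,

$$\sigma_j^\alpha\sigma_k^\alpha=-iu_{jk}c_jc_k,$$

where $u_{jk}=\pm1$ is conserved. A *sector* is a gauge class of $u$. It fixes all plaquette fluxes and the two Wilson loops. We choose $u=1$ on the $z$-links, so that

$$H=i\sum_{r,r'}A_{rr'}c_{r\bullet}c_{r'\circ},\qquad A=J_z\mathbb 1+J_xU_x+J_yU_y. \tag{2}$$

Here $U_x$ and $U_y$ are the shifts by $e_1$ and $e_2$, with entries given by the signs $u$. They are orthogonal matrices, and they commute exactly when the sector is vortex-free.

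Set $c_{r\bullet}=a_r+a_r^\dagger$ and $c_{r\circ}=i(a_r^\dagger-a_r)$. Then $\sigma^z_{r\bullet}\sigma^z_{r\circ}=1-2a_r^\dagger a_r$. A configuration $\sigma\in\{\pm1\}^N$ in the $\sigma^z$ basis therefore determines the set of occupied cells,

$$S(\sigma)=\{r:\sigma_{r\bullet}\ne\sigma_{r\circ}\}.$$

We fix an arbitrary order of the cells to define the Fock states $|S\rangle$.

The $x$- and $y$-links form $L$ closed chains of $2L$ sites. Chain $C_j$ consists of the black sites in the row $r_1+r_2\equiv j$ and the white sites in row $j+1$. Let $\Gamma$ be the product of the $c$'s in order along a chain, so that $\Gamma^2=(-1)^L$. Multiplying the $x$-bonds of the chain gives $\prod\sigma^x=(-i)^L\Gamma\prod u^x$. Multiplying its $y$-bonds gives $\prod\sigma^y=-i^L\Gamma\prod u^y$. Since $\sigma^x\sigma^y=i\sigma^z$,

$$\prod_{k\in C_j}\sigma_k^z=-\prod_{\text{links of }C_j}u,\qquad\text{and hence}\qquad(-1)^{|S|}=(-1)^L\prod_{\text{all links}}u. \tag{3}$$

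The only nontrivial gauge transformation that fixes $u$ is $\prod_jD_j$, which equals the fermion parity up to a sign [16]. Thus $\mathcal E|S\rangle=2^{(N-1)/2}P|u\rangle|S\rangle$ vanishes when $|S|$ violates (3), and $\mathcal E$ maps the allowed parity class isometrically onto the sector. We call a sector *even* if even $|S|$ is allowed. All four vortex-free sectors are even when $L$ is even, and two of them are even when $L$ is odd.

Suppose $A$ is invertible, with polar decomposition $A=O|A|$. A singular value decomposition shows that (2) has a unique lowest state $\psi$ in Fock space. It has energy $-\operatorname{tr}|A|$ and is annihilated by

$$c_\bullet+iOc_\circ=(1+O)a+(1-O)a^\dagger. \tag{4}$$

If $1+O$ is invertible, then $\psi\propto\exp(\frac12\sum g_{rr'}a_r^\dagger a_{r'}^\dagger)|0\rangle$, that is,

$$\psi(S)\propto\operatorname{Pf}g_S,\qquad g=(O+1)^{-1}(O-1). \tag{5}$$

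The matrix $g$ is real and antisymmetric, and $g_S$ is its principal submatrix on $S$.

## III. Restricted Boltzmann Machine Representations

### A. The ansatz

Up to normalization, an RBM with $M$ hidden units has the amplitudes

$$\Phi_M(\sigma)=e^{\sum_ka_k\sigma_k}\prod_{j=1}^M\cosh\Big(b_j+\sum_kW_{kj}\sigma_k\Big), \tag{6}$$

with finite complex parameters. When RBMs are multiplied, their numbers of hidden units add. By a *parity* we mean a product of some of the spins $\sigma_k$. Each $1-2a_r^\dagger a_r$ is a parity. We use the standard Walsh expansion (compare Ref. [13]) in the following form.

**Lemma 1.** *A nowhere vanishing function of $k$ parities is an RBM with fewer than $2^k$ hidden units. For a parity $\Pi$, the function $1\pm\Pi$ needs one hidden unit.*

*Proof.* Expand a logarithm of the function in products of the $k$ parities. This writes the function as a constant times $2^k-1$ factors $e^{t\Pi}=\cosh t+\Pi\sinh t$, where each $\Pi$ is a parity. Every parity is the exponential of an affine function of $\sigma$, since $\sigma_k=e^{i\pi(1-\sigma_k)/2}$. So each factor, and also $1\pm\Pi$, is proportional to $e^\theta$ or to $1+e^{2\theta}=2e^\theta\cosh\theta$ with $\theta$ affine. ∎

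### B. Exact representation of the vortex sectors

The gauge field can be treated exactly. The next lemma is an RBM form of the separation into a stabilizer state and fermions found in Refs. [5,6]. See Refs. [10,11] for general stabilizer states.

**Lemma 2.** *In every sector there is an RBM $\chi$ with at most $3N$ hidden units such that, for every Fock space vector $f$,*

$$\langle\sigma|\mathcal E|f\rangle=\chi(\sigma)\,f(S(\sigma)). \tag{7}$$

*Moreover, $\chi(\sigma)\neq0$ exactly when $\sigma$ satisfies the $L$ chain constraints in (3).*

*Proof.* The state $\mathcal E|S\rangle$ is supported on configurations with $S(\sigma)=S$. Hence (7) holds with $\chi(\sigma)=\langle\sigma|\mathcal E|S(\sigma)\rangle$. This function is not identically zero, and it vanishes outside the set $\mathcal A$ defined by the chain constraints.

The bond operator of an $x$- or $y$-link $e$ flips the two spins of $e$, with sign $1$ or $-\sigma_j\sigma_k$ respectively. On the fermions it acts as $u(a_r+a_r^\dagger)(a_{r'}^\dagger-a_{r'})$, which flips two occupations with a Jordan–Wigner sign. Comparing the two actions gives

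$$\chi(\sigma\oplus e)=(-1)^{l_e(\sigma)}\chi(\sigma),$$

where $l_e$ is affine over $\mathbb F_2$ in the spin bits.

Remove one link from each chain, and call the remaining $x$- and $y$-links $\ell_1,\dots,\ell_{N-L}$. Fix $\sigma_0\in\mathcal A$. Every $\sigma\in\mathcal A$ can be written uniquely as $\sigma_0\oplus\bigoplus_it_i\ell_i$, and the bits $t_i$ are affine in $\sigma$. Performing the flips in order gives

$$\chi(\sigma)=\chi(\sigma_0)\prod_i(-1)^{t_i\,l_{\ell_i}(\sigma_0\oplus\bigoplus_{j<i}t_j\ell_j)}.$$

In particular $\chi$ vanishes nowhere on $\mathcal A$. Each factor is a function of two parities and costs at most three hidden units. Each chain constraint costs one, so the total is at most $3(N-L)+L$. ∎

Any network of the form (7) thus has exactly the prescribed fluxes. The failure to reach the flux-free sector reported in Ref. [4] is therefore not a limitation of the ansatz once $M\ge3N$.

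### C. Weakly paired states

It remains to approximate the Pfaffian. Let $d$ be the sup-distance on $\mathbb Z_L^2$. For $\mu>0$, let $\|g\|_\mu$ be the largest row or column sum of $|g_{rr'}|e^{\mu d(r,r')}$. This norm is submultiplicative.

**Proposition 1.** *Let $g$ be real and antisymmetric with $\|g\|_\mu\le\kappa<1$, and let $\psi(S)\propto\operatorname{Pf}g_S$ be real and normalized. For $0<\varepsilon<1$ put*

$$R=\Big\lceil\frac1\mu\ln\frac{32N^3}{(1-\kappa)\varepsilon}\Big\rceil. \tag{8}$$

*There is a real unit vector $\phi$ with $\|\psi-\phi\|^2\le\varepsilon/2$ that is a product of at most $2n^3$ functions, each depending on at most $900R^2$ occupation numbers.*

The Pfaffian has zeros and fluctuating signs, so its logarithm cannot simply be expanded. Instead, Appendix A shows that measuring any set of cells leaves distant cells almost uncorrelated. Appendix B turns this into local formulas for both the modulus and the sign.

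## IV. Results and Discussion

### A. Groundstate and vortex states in the Abelian phase

**Theorem 1.** *Let $\lambda=(J_x+J_y)/J_z$, and consider an even sector. Assume one of the following:*

*(a) the sector is vortex-free and $\lambda<1-e^{-\pi/2}\approx0.792$;*

*(b) the vortex configuration is arbitrary and $\lambda<1/2$.*

*Let $\Phi$ be the normalized lowest eigenstate of $H$ in the sector. For every $L\ge3$ and $0<\varepsilon<1$ there is an RBM that lies exactly in this sector and satisfies*

$$\frac{|\langle\Phi|\Phi_M\rangle|^2}{\langle\Phi_M|\Phi_M\rangle}\ge1-\varepsilon,\qquad M\le\exp\!\big[c_\lambda\ln^2(N/\varepsilon)\big], \tag{9}$$

*where $c_\lambda$ depends only on $\lambda$.*

*Proof.* Choose $\mu>0$ so that $\lambda'=\lambda e^\mu$ is still below the relevant threshold. Write $A=J_z(1+w)$. Then $w$ has operator norm at most $\lambda<1$, and $\|w\|_\mu\le\lambda'$.

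The symmetric part of $A$ is positive definite, so $A$ is invertible. A real $v\neq0$ with $Ov=-v$ would give $v^TAv=-v^T|A|v<0$, which is impossible. Hence (5) applies. Since the sector is even, $\Phi=\mathcal E\psi$.

We next show that $\|g\|_\mu\le\kappa$ for some $\kappa<1$ depending only on $\lambda'$.

In case (a), $w$ commutes with $w^T$. Therefore

$$O=e^F,\qquad F=\tfrac12\big[\ln(1+w)-\ln(1+w^T)\big],\qquad g=\tanh(F/2).$$

The series for the logarithm gives $\|F\|_\mu\le-\ln(1-\lambda')<\pi/2$. The Taylor coefficients of $\tan$ are the absolute values of those of $\tanh$, so

$$\|g\|_\mu\le\tan\big[-\tfrac12\ln(1-\lambda')\big]<1.$$

In case (b), insert $O=(1+g)(1-g)^{-1}$ into $O^TA=A^TO$. This gives $(1-g)A(1-g)=(1+g)A^T(1+g)$, or

$$4g=(1-g)w(1-g)-(1+g)w^T(1+g).$$

Hence $x=\|g\|_\mu$ satisfies $x\le\frac{\lambda'}2(1+x)^2$. For $\lambda'<1/2$ this inequality excludes an interval $(\kappa,1/\kappa)$ with $\kappa<1$. Replace $w$ by $tw$ with $0\le t\le1$. The inequality holds for every $t$, while $x$ is continuous in $t$ and vanishes at $t=0$. So $x\le\kappa$ at $t=1$.

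Now take $\phi$ from Proposition 1. It satisfies $|\langle\psi|\phi\rangle|^2\ge1-\varepsilon/2$. Replace any zero values of its factors by nonzero numbers so small that the fidelity stays above $1-\varepsilon$. By Lemmas 1 and 2, $\chi(\sigma)\phi(S(\sigma))$ is an RBM in the required sector, with

$$M\le3N+2n^3\,2^{900R^2}\le N^3\,2^{900R^2}.$$

The map $\mathcal E$ is an isometry on the even part of $\phi$ and removes the odd part, so it cannot decrease the fidelity. Equation (8) now gives (9). ∎

Part (a) concerns the vortex-free sectors, where the groundstate is found [1,17]. Part (b) is uniform in the number and positions of the vortices. It gives the lowest state of each even vortex sector, which the spin-flip rule of Ref. [2] does not in general produce. No training is involved: the factors are built from reduced density matrices on $O(R^2)$ cells and a set of random lookup tables.

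### B. Groundstate energy at the isotropic point

Set $J_x=J_y=J_z=1$. Take the vortex-free sector that is antiperiodic in both directions: $u=-1$ on the links crossing the two seams of the torus, and $u=1$ elsewhere. The eigenvectors of $A$ are $e^{ik\cdot r}$ with $e^{ik_1L}=e^{ik_2L}=-1$. Their eigenvalues are

$$f(k)=1+e^{ik_1}+e^{ik_2}.$$

These never vanish, since $f=0$ would require the $e^{ik_j}$ to be cube roots of unity.

The eigenvalues of $O$ are $f/|f|$. If $f$ is real, then either $k_2=-k_1$, or $k_2=k_1+\pi$ and $f=1$. So the kernel $\mathcal K$ of $1+O$ is spanned by the waves

$$e^{iq(r_1-r_2)},\qquad q\in\frac{2\pi}L\Big(\mathbb Z+\frac12\Big)\cap\Big(\frac{2\pi}3,\frac{4\pi}3\Big). \tag{10}$$

Their number is $m=L/3+O(1)$. The symmetry $q\to2\pi-q$ shows that $m\equiv L\pmod2$.

By (4), all modes in $\mathcal K$ are occupied, and (5) applies on the orthogonal complement. Thus

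$$\psi\propto\prod_{v}a^\dagger(v)\,\exp\Big(\frac12\sum g_{rr'}a_r^\dagger a_{r'}^\dagger\Big)|0\rangle, \tag{11}$$

where $v$ runs over the waves (10) and $g$ is supported on $\mathcal K^\perp$. This state has parity $(-1)^L$, as (3) requires. We denote the physical state $\mathcal E\psi$ by $\Phi_L$.

The $120^\circ$ rotation, combined with a cyclic permutation of the Pauli matrices, maps $\Phi_L$ to two degenerate partners. They lie in the sectors that are antiperiodic in one direction only. For $L=3$ the energy $-\sum_k|f(k)|$ equals $-(9+2\sqrt7)\approx-14.2915$, so this is the groundstate triplet of Ref. [2]. For general $L$ our statements concern this triplet. We do not need to compare its energy with that of other sectors.

**Theorem 2.** *For all $L\ge3$ and all integers $\ell\ge1$ there is an RBM in the sector of $\Phi_L$ with $M\le(3+2^{4\ell^2})N$ whose relative energy error is at most $7/\ell$.*

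*Proof.* If $\ell>L$, apply Lemmas 1 and 2 to an arbitrarily small perturbation of $\psi$ that has no zeros.

Otherwise, cut the torus into rectangles with sides between $\ell$ and $2\ell$, and delete the links that cross a cut. There are at most $N/\ell$ such links, each contributing a term of norm one. Choose a lowest state of definite fermion parity in each rectangle. Their product has energy at most $E_0+2N/\ell$, where $E_0=-\operatorname{tr}|A|\le-\operatorname{tr}A=-N/2$.

If the total parity violates (3), apply one operator $c_{r\bullet}$. This reverses three terms of $H$ and costs at most $6$. When the cells are ordered rectangle by rectangle, the amplitude is a product of at most $n$ functions of at most $4\ell^2$ occupations. Perturb their zeros at an energy cost of at most $1$, and apply Lemmas 1 and 2. The relative error is at most $4/\ell+7/L^2\le7/\ell$. ∎

This patching argument is elementary, and its constant is impractically large. It does show that every accuracy, including the $0.09\%$ of Ref. [2], is attainable at all sizes with exact fluxes and a hidden-unit density independent of $N$.

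### C. Obstruction to an exact representation

For the $2\times2$ lattice, Ref. [2] found an almost exact RBM with five hidden units. This raises the question of whether a compact exact solution exists in general. It does not.

**Theorem 3.** *There is a constant $c>0$ such that, for all sufficiently large $L$, every RBM that vanishes on exactly the same configurations as $\Phi_L$ has $M\ge e^{cL}$. This includes every exact representation. The same bound holds for any superposition of the triplet in which $\Phi_L$ has a nonzero coefficient.*

We use the following case of the two-family theorem of Frankl and Rödl [18]. There is a $\vartheta<1$ such that, for large $l$, two families $\mathcal F,\mathcal G$ of subsets of $\{1,\dots,4l\}$ with $|x\cap y|\ne l$ for all $x\in\mathcal F$, $y\in\mathcal G$ satisfy

$$|\mathcal F||\mathcal G|\le(2\vartheta)^{8l}. \tag{12}$$

*Proof of Theorem 3.* By (11), $\psi(S)=0$ when $|S|<m$. When $|S|=m$, the amplitude is proportional to the Slater determinant of the waves (10). The momenta are consecutive, so up to a phase this is the Vandermonde determinant of the numbers $e^{2\pi i(r_1-r_2)/L}$, $r\in S$. It is nonzero whenever the values $r_1-r_2$ are distinct modulo $L$.

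The cells $(t,L-1-t)$ with $1\le t\le\lfloor L/2\rfloor$ lie in one row and have distinct values of $r_1-r_2$. Put

$$l=\big\lfloor(\lfloor L/2\rfloor-m)/2\big\rfloor=L/12+O(1).$$

Call the first $4l$ of these cells *free*. Make the next $m-2l$ cells occupied, and all remaining cells of the lattice empty. On the free cells, let $x$ be the set of black spins pointing down and $y$ the set of white spins pointing down, with $|x|=|y|=2l$. Then

$$|S|=m+2\,(l-|x\cap y|).$$

The free black spins lie in one chain and the free white spins in another, so the chain parities do not depend on $(x,y)$. Their product is $(-1)^m=(-1)^L$, in agreement with (3). Flipping both spins of a non-free cell preserves $S$ and reverses the parities of two neighbouring chains. We can therefore fix the non-free spins once so that all chain constraints hold for every $(x,y)$. Lemma 2 gives

$$\Phi_L(x,y)\ne0\ \text{ if }|x\cap y|=l,\qquad\Phi_L(x,y)=0\ \text{ if }|x\cap y|=l+1. \tag{13}$$

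By (3), the two partner states have the opposite chain parities and vanish on this whole family. So (13) also holds for the superpositions in the theorem.

On this family, a hidden unit has the form $\cosh(\theta(x)+\theta'(y))$. It vanishes exactly when $e^{2\theta(x)}=-e^{-2\theta'(y)}$. Grouping the solutions by this common value $z$ writes its zero set as a union of products $\mathcal F_z\times\mathcal G_z$. The $\mathcal F_z$ are pairwise disjoint, and so are the $\mathcal G_z$.

By (13), no such product contains a pair with $|x\cap y|=l$. Using (12) and the Cauchy–Schwarz inequality, the number of zeros of the unit is at most

$$\sum_z|\mathcal F_z||\mathcal G_z|\le(2\vartheta)^{4l}\sum_z\sqrt{|\mathcal F_z||\mathcal G_z|}\le(4\vartheta)^{4l}.$$

The prefactor in (6) never vanishes, so every pair with $|x\cap y|=l+1$ must be a zero of some hidden unit. The number of these pairs is

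$$\frac{(4l)!}{(l+1)!^2\,(l-1)!^2}\ge\frac{4^{4l}}{4(4l+1)^3}.$$

Hence $M\ge\vartheta^{-4l}/[4(4l+1)^3]$, which is at least $e^{cL}$ for large $L$. ∎

## V. Conclusion

We have shown that RBMs of quasi-polynomial size approximate Kitaev groundstates and vortex states, including their signs and with exact fluxes, over an explicit part of the Abelian phase. At the isotropic point, linearly many hidden units give any fixed relative energy accuracy, while an exact representation needs exponentially many in $L$.

These bounds are asymptotic, and they do not improve the numerical energies of Refs. [2,4] at the sizes studied there. Theorem 1 does not reach the gapless phase or states with fermionic quasi-particles. Theorem 3 does not exclude compact approximations of high fidelity, and it does not apply to sums of RBMs such as the translation-projected ansatz of Ref. [2]. Whether fixed fidelity at the isotropic point can be reached with polynomially many hidden units remains open.

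## Appendix A: Correlations after measurement

Let $\psi$ be as in Proposition 1. We identify $S$ with its occupation string $s$ and put $p(s)=\psi(s)^2$. Define

$$\eta=\frac{8n\,e^{-\mu R}}{1-\kappa}.$$

**Lemma 3.** *Let $X,B,Y$ be disjoint sets of cells with $d(X,Y)\ge R$. Order the modes with $X$ first and $Y$ second. Measure the occupations in $B$, and let $\rho_{XY},\rho_X,\rho_Y$ be the reduced states given the outcome $s_B$. Then*

$$\mathbb E_{s_B}\|\rho_{XY}-\rho_X\otimes\rho_Y\|_1\le\eta. \tag{A1}$$

*Proof.* For cells $r\ne r'$ put

$$T(r,r')=\sum_S|\psi(S)\,\psi(S\triangle\{r,r'\})|.$$

For $U$ containing neither $r$ nor $r'$, Cayley's identity [19] gives, up to a sign,

$$\det g_{U\cup r,\,U\cup r'}=\begin{cases}\operatorname{Pf}g_U\,\operatorname{Pf}g_{U\cup\{r,r'\}},&|U|\text{ even},\\ \operatorname{Pf}g_{U\cup r}\,\operatorname{Pf}g_{U\cup r'},&|U|\text{ odd}.\end{cases}$$

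Hence $T(r,r')=2Z^{-1}\sum_U|\det g_{U\cup r,\,U\cup r'}|$, where $Z=\sum_S\det g_S$.

We expand the determinant in self-avoiding paths, an idea familiar from localization theory [20]. Each bijection $U\cup r\to U\cup r'$ consists of a self-avoiding path $\gamma$ from $r$ to $r'$ and a permutation of $U\setminus\gamma$. Summing over the permutations gives

$$\det g_{U\cup r,\,U\cup r'}=\sum_\gamma\pm\,g(\gamma)\det g_{U\setminus\gamma},$$

where $g(\gamma)$ is the product of the entries along $\gamma$. All principal minors of $g$ are nonnegative. For fixed $\gamma$, their sum over $U$ is therefore at most $Z$, and the normalization cancels. This leaves $T(r,r')\le2\sum_\gamma|g(\gamma)|$, so

$$\sum_{r':\,d(r,r')\ge R}T(r,r')\le2e^{-\mu R}\sum_{j\ge1}\kappa^j\le\frac{2e^{-\mu R}}{1-\kappa}. \tag{A2}$$

Let $c$ and $c'$ be Majorana operators of cells $r\in X$ and $r'\in Y$. Their product commutes with the measurement and maps $|S\rangle$ to a phase times $|S\triangle\{r,r'\}\rangle$. The triangle inequality gives

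$$\mathbb E_{s_B}|\langle cc'\rangle_{s_B}|\le T(r,r'). \tag{A3}$$

Occupation measurements and partial traces preserve Gaussian states [21]. So $\rho_{XY}$ and $\rho_X\otimes\rho_Y$ are Gaussian, and their covariance matrices differ only in the two off-diagonal blocks. By Theorem 1 of Ref. [22], two fermionic Gaussian states satisfy $\|\rho-\rho'\|_1\le\frac12\|\Gamma(\rho)-\Gamma(\rho')\|_1$, where $\Gamma(\rho)$ is the Majorana covariance matrix.

The trace norm of a matrix is at most the sum of the moduli of its entries, and each pair of cells contributes four entries to each block. By (A3), the left side of (A1) is thus at most $4\sum_{r\in X,\,r'\in Y}T(r,r')$. By (A2), this is at most $\eta$. ∎

## Appendix B: Proof of Proposition 1

If $L<2R$, take $\phi=\psi$. Otherwise divide each direction into an even number of intervals, with lengths between $R$ and $2R$. This gives $\nu\le n$ rectangular blocks.

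Two blocks are *one step* apart if they touch along an edge or at a corner. Blocks that do not touch are at distance greater than $R$. Colour the blocks with four colours in a $2\times2$ pattern, so that touching blocks have different colours. List them colour by colour as $b_1,\dots,b_\nu$.

**The modulus.** This step is the usual block sampling construction [12,23]. Let $Q_i$ be the union of the earlier blocks that touch $b_i$, and define

$$\tilde p(s)=\prod_{i=1}^\nu p(s_{b_i}\mid s_{Q_i}).$$

Conditionals on events of probability zero are chosen arbitrarily. Apply Lemma 3 with $X=b_i$, $B=Q_i$, and $Y$ the union of the other earlier blocks. Measuring $X$ and $Y$ cannot increase the trace norm. So dropping $Y$ from the conditioning changes the $i$-th conditional distribution by at most $\eta$ in mean $\ell^1$ distance. Replacing the conditionals one at a time gives

$$\|\sqrt p-\sqrt{\tilde p}\|_2^2\le\|p-\tilde p\|_1\le\nu\eta. \tag{B1}$$

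**Local factorization of the sign.** For each $i$, let $X_i$ be the union of the blocks within three steps of $b_i$. Let $B_i$ consist of the blocks exactly four steps away, and let $Y_i$ be the rest. Reordering the modes as $(X_i,Y_i,B_i)$ multiplies $\psi(s)$ by $(-1)^{q_i(s)}$, where $q_i$ is a sum of products $s_rs_{r'}$ over distinct pairs.

Given $s_{B_i}$, the state on $X_i\cup Y_i$ is a real unit vector $\varphi$. Let $\omega_1\ge\omega_2\ge\cdots$ be its Schmidt weights, and let $\alpha,\beta$ be real leading Schmidt vectors. Put $\delta=\||\varphi\rangle\langle\varphi|-\rho_{X_i}\otimes\rho_{Y_i}\|_1$. Then

$$1-\frac\delta2\le\langle\varphi|\rho_{X_i}\otimes\rho_{Y_i}|\varphi\rangle=\sum_j\omega_j^3\le\omega_1,$$

and so $\|\varphi-\sqrt{\omega_1}\,\alpha\otimes\beta\|^2\le\delta/2$.

Use the convention $\operatorname{sgn}0=1$. Wherever $\operatorname{sgn}\varphi\ne\operatorname{sgn}\alpha\,\operatorname{sgn}\beta$, we have $\varphi^2\le(\varphi-\sqrt{\omega_1}\,\alpha\otimes\beta)^2$. Averaging over $s_{B_i}$ and using Lemma 3, we obtain $\pm1$-valued functions $\alpha_i$ and $\beta_i$ such that

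$$\operatorname{sgn}\psi(s)=(-1)^{q_i(s)}\,\alpha_i(s_{X_i},s_{B_i})\,\beta_i(s_{B_i},s_{Y_i}) \tag{B2}$$

holds with $p$-probability at least $1-\eta/2$. By (B1), it fails with $\tilde p$-probability at most $(\nu+1)\eta/2$.

**Interpolation.** We compare the sign at $s$ with the sign at a fixed configuration, passing only through typical configurations. For each $j$ and each possible value $z$ of $s_{Q_j}$, draw an independent sample $V_j(z)$ from $p(\,\cdot\mid z)$. For $0\le i\le\nu$, define $s^{(i)}$ to equal $s$ on $b_1,\dots,b_i$, and complete it recursively by

$$s^{(i)}_{b_j}=V_j\big(s^{(i)}_{Q_j}\big),\qquad j>i.$$

These configurations have four properties.

1. $s^{(\nu)}=s$, and $s^{(0)}$ does not depend on $s$.
2. If $s$ has law $\tilde p$ and is independent of $V$, then every $s^{(i)}$ has law $\tilde p$.
3. $s^{(i)}$ and $s^{(i-1)}$ agree outside $X_i$.
4. For fixed $V$, the value of $s^{(i)}$ on a block depends only on $s$ within three steps of that block.

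The first two follow from the definition. The last two hold because the colour increases strictly along a chain of dependencies, so such a chain has at most three steps.

Define

$$\tau(s)=\operatorname{sgn}\psi(s^{(0)})\prod_{i=1}^\nu\ \prod_{j=i-1}^{i}(-1)^{q_i(s^{(j)})}\,\alpha_i(s^{(j)}). \tag{B3}$$

Suppose that for every $i$, Eq. (B2) holds at both $s^{(i-1)}$ and $s^{(i)}$. By property 3, $\beta_i$ takes the same value at these two configurations. The $i$-th term of (B3) is then $\operatorname{sgn}\psi(s^{(i-1)})\operatorname{sgn}\psi(s^{(i)})$, and the product telescopes to $\tau(s)=\operatorname{sgn}\psi(s)$.

By property 2 and a union bound over these $2\nu$ events, the probability of failure is at most $\nu(\nu+1)\eta$, averaged over $V$. Fix a value of $V$ for which the $\tilde p$-probability of failure is no larger than this.

**Error and size.** Put $\phi=\tau\sqrt{\tilde p}$, which is a real unit vector. By (B1),

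$$\|\psi-\phi\|\le\sqrt{\nu\eta}+2\sqrt{\nu(\nu+1)\eta}\le4n\sqrt\eta.$$

With the choice (8), this gives $\|\psi-\phi\|^2\le128n^3e^{-\mu R}/(1-\kappa)\le\varepsilon/2$.

Each block has at most $4R^2$ cells. By property 4, $\phi$ is a product of the following functions:

- $\nu$ factors of $\sqrt{\tilde p}$, each depending on at most 9 blocks;
- $2\nu$ factors $\alpha_i(s^{(j)})$, each depending on at most $15^2$ blocks;
- at most $\nu n^2$ factors $(-1)^{s^{(j)}_rs^{(j)}_{r'}}$, each depending on at most $2\cdot7^2$ blocks.

The constant sign can be absorbed into any one of them. There are at most $3n+n^3\le2n^3$ factors, and each depends on at most $900R^2$ occupation numbers. ∎
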